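\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label={\bf(\roman*)},itemsep=0.5ex,leftmargin=1.2cm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Seq}{\mathrm{Seq}}
\newcommand{\Lring}{\mathfrak{L}_{\mathrm{ring}}}
\newcommand{\Lseq}{\mathfrak{L}_{\mathrm{seq}}}
\newcommand{\Ainf}{\mathbb{A}_{\mathrm{inf}}}

\title{The model theory of Witt rings}
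\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the first-order theory of the ring $W(R)$ of $p$-typical Witt vectors, relative to $R$, for every integral domain $R$ of characteristic $p$.
For perfect fields this is the theorem of Ax--Kochen and Ershov.
In every other case, which includes all imperfect fields and Fontaine's ring $\Ainf$, we show that $W(R)$ is bi-interpretable with the structure formed by $R$, the natural numbers, and all sequences in $R$.
This gives Ax--Kochen/Ershov principles in which the first-order theory of $R$ is replaced by a second-order theory.
It follows that $W(R)$ is decidable only if $R$ is a perfect field.
It also follows that ZFC does not decide whether countable imperfect fields with elementarily equivalent Witt rings are isomorphic.
\end{abstract}

\maketitle

\section{Introduction}

This paper describes the first-order theory of the ring $W(R)$ of $p$-typical Witt vectors over an arbitrary integral domain $R$ of characteristic $p$.
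When $R$ is a perfect field $k$, Witt's construction (\cite{Wit37}) yields the complete unramified discrete valuation ring with residue field $k$.
That case has been understood since the work of Ax and Kochen (\cite{AK65}) and of Ershov (\cite{Ers65}): the theory of $W(k)$ depends only on the theory of $k$, and is decidable if the latter is.
The theory remains tame if one names the Teichm\"uller representatives (van den Dries, \cite{vdD99}) or, for algebraically closed $k$, the Frobenius (B\'elair--Macintyre--Scanlon, \cite{BMS07}).

An imperfect field $k$ has two natural lifts to characteristic zero.
The Cohen ring $C[k]$ is a valuation ring but is not functorial, whereas the Witt ring $W(k)$ is functorial but is not a valuation ring.
Anscombe and Jahnke (\cite{AJ22}) proved the Ax--Kochen/Ershov principles for Cohen rings.
They also pointed out that B\'elair's earlier argument (\cite{Bel99}), which passes through Witt vectors, is confined to perfect residue fields.
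Their results were extended to finitely ramified fields in \cite{ADJ24}.

This leaves the question of what happens for $W(k)$ itself, and there are reasons to expect it to be tame.
Each truncation $W_n(k)$ is interpretable in $k$.
The fraction field of $W(k)$ is an unramified henselian valued field.
The rings $W(k)$ and $C[k]$ even have the same existential theory (Proposition~\ref{prp:existential}).
The same question arises for Witt vectors over other domains, above all for Fontaine's ring $\Ainf$, the Witt ring of the valuation ring of a perfectoid field of characteristic $p$.
We answer it for all domains, in terms of the following structure.

\begin{definition}\label{def:seq}
The {\bf sequence structure} $\Seq(R)$ of a ring $R$ has three sorts: the ring $R$, the semiring $(\N,+,\cdot)$, and the set $R^{\N}$ of all sequences in $R$.
They are connected by the evaluation map $R^{\N}\times\N\longrightarrow R$.
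We denote its language by $\Lseq$.
\end{definition}

Part~\ref{part:1} is algebraic.
In Section~\ref{sec:levels} we place $W(R)$ at the bottom of the chain of rings $W(R^{1/p^n})$, which we call its levels.
In Section~\ref{sec:recover} we recover this chain from the ring $W(R)$ alone.
In Section~\ref{sec:codes} we show how to store a finite sequence in a bounded number of elements.
Part~\ref{part:2} begins by using these codes to define the Witt coordinates, and this leads to our main result.

\begin{theorem}[Cf.~Theorem \ref{thm:main}]\label{thm:intro_main}
Let $R$ be an integral domain of characteristic $p$ which is not a perfect field.
Then the ring $W(R)$ is bi-interpretable with $\Seq(R)$, without parameters, and by formulas which depend only on $p$.
\end{theorem}

In particular the Teichm\"uller map, the Frobenius and the Verschiebung are then definable in the pure ring $W(R)$.
A single sentence distinguishes the Witt rings of perfect fields from all the others.
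So the following principle, together with the classical one, describes elementary equivalence for the Witt rings of all domains.

\begin{theorem}[Cf.~Theorem \ref{thm:AKE}]
Let $R$ and $S$ be integral domains of characteristic $p$ which are not perfect fields. Then
$$
\underbrace{\Seq(R)\equiv\Seq(S)}_{\text{in }\Lseq}
\;\Longleftrightarrow\;
\underbrace{W(R)\equiv W(S)}_{\text{in }\Lring}.
$$
If $R\subseteq S$, the same holds with $\preceq$ in place of $\equiv$.
\end{theorem}

\begin{theorem}[Cf.~Corollary \ref{cor:decidable}]
Let $R$ be an integral domain of characteristic $p$.
Then $W(R)$ is decidable if and only if $R$ is a decidable perfect field.
\end{theorem}

Whereas the theory of a Cohen ring remembers only the theory of its residue field, the theory of a Witt ring comes close to remembering the field itself.
How close depends on set theory.

\begin{theorem}[Cf.~Theorem \ref{thm:ZFC}]
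If ZFC is consistent, the following statement is independent of ZFC:
whenever $k$ and $l$ are countable imperfect fields of characteristic $p$ with $W(k)\equiv W(l)$, then $k\cong l$.
\end{theorem}

In the final section we describe the structure induced on the residue ring and on the value semigroup.

The closest precedent that we know is Delon's work (\cite{Del81}) on power series rings in several variables, whose theories also encode second-order properties of the residue field.
When $R$ is not a field, we code sequences by interpolation.
This is a variant of a device that goes back to R.~Robinson (\cite{Rob51}), and mere undecidability for perfect $R$ of this kind may well be known to experts.
When $R$ is an imperfect field, $W(R)$ has only one nonzero prime ideal and there is nowhere to interpolate.
Here we use a different mechanism, which we believe to be new: the level of an element can jump at arbitrarily many prescribed places in its $p$-adic expansion.
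Our formulation in terms of bi-interpretability follows \cite{AKNS20}, and the set-theoretic arguments in Section~\ref{sec:iso} are adapted from Ajtai (\cite{Ajt79}).

We do not settle the main open problem of the subject, namely whether an Ax--Kochen/Ershov principle holds for $k[[t]]$ in characteristic $p$.
Our method has no bearing on it; see \cite{ADF23} for conditional results on the existential theory.

\part{The structure of Witt rings}\label{part:1}

\section{Witt rings and their levels}\label{sec:levels}

We fix a prime $p$ and an integral domain $R$ of characteristic $p$, and we take $0\in\N$.
Let $R_\infty$ be the perfect closure of $R$, and let $R_n=R^{1/p^n}\subseteq R_\infty$.
Note that $R_\infty$ is a field if and only if $R$ is.

We recall the facts that we need from \cite[Chapter II, \S\S4--6]{Ser79}.
The underlying set of $W(R)$ is $R^\N$, and the entries $x_i$ of $x=(x_0,x_1,\ldots)$ are its {\bf coordinates}.
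The $n$-th coordinates of $x+y$ and $xy$ are given by universal polynomials over $\Z$ in $x_0,\ldots,x_n,y_0,\ldots,y_n$, which can be computed from $n$.
In particular $W$ is a functor, and the first $n$ coordinates form a quotient ring $W_n(R)$.
The {\bf Teichm\"uller map} $a\longmapsto[a]=(a,0,0,\ldots)$ is multiplicative.

The ring $\Lambda=W(R_\infty)$ is $p$-torsion-free and $p$-adically complete and separated, with $\Lambda/p\Lambda=R_\infty$.
Thus $\Lambda$ is a domain in which $p$ is prime, and we write $v$ for the $p$-adic valuation on $\Lambda[1/p]$.
Each $x\in\Lambda$ has a unique expansion
\begin{equation}\label{eq:digits}
x=\sum_{i\geq0}p^i[a_i],\qquad\text{namely with }a_i=x_i^{1/p^i}.
\end{equation}
We call $a_i$ the $i$-th {\bf digit} of $x$, and $a_0$ its {\bf residue}.
Two elements are congruent modulo $p^j$ if and only if their first $j$ digits agree, and multiplication by $p$ shifts the digits by one place.
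Finally, if $b\in\Lambda$ has residue $a$, then
\begin{equation}\label{eq:teich}
b^{p^n}\equiv[a^{p^n}]\pmod{p^{n+1}\Lambda}.
\end{equation}

\begin{definition}
The $n$-th {\bf level} of $W(R)$ is the subring $A_n=W(R_n)$ of $\Lambda$.
We write
$$A=A_0=W(R),\qquad \OO=\bigcup_{n\in\N}A_n,\qquad B=\OO[1/p].$$
\end{definition}

By \eqref{eq:digits}, an element of $\Lambda$ lies in $A_n$ if and only if its $i$-th digit lies in $R_{n+i}$ for every $i$.

\begin{lemma}\label{lem:levels}
Let $n,j\in\N$.
\begin{enumerate}
\item $A_n\cap p^j\Lambda=p^jA_{n+j}$.
\item $A_n$ contains $\Z_p$ and is $p$-adically closed in $\Lambda$.
\item An element of $A_n$ is a unit of $A_n$ if and only if its residue is a unit of $R_\infty$.
\item If $x\in A_n$, then $x^{p^n}\in A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts {\bf(i)} and {\bf(ii)} follow from the description of $A_n$ by digits, and from $\Z_p=W(\F_p)$.

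For {\bf(iii)}, suppose that the residue $a\in R_n$ of $x$ is a unit of $R_\infty$.
As $R_\infty$ is integral over $R_n$, it is a unit of $R_n$.
Then $x[a^{-1}]=1-y$ with $y\in A_n\cap p\Lambda$, and $\sum_i y^i$ converges in $A_n$ by {\bf(ii)}.
The converse is clear.

For {\bf(iv)}, let $n\geq1$ and write $x=[a]+y$, with $a\in R_n$ and $y\in A_n\cap p\Lambda=pA_{n+1}$.
By the binomial theorem, $x^p\in[a^p]+pA_n+p^2A_{n+1}$.
This set is contained in $A_{n-1}$ by {\bf(i)}, and we conclude by induction.
\end{proof}

\begin{corollary}\label{cor:O}
We have $\OO\cap p^j\Lambda=p^j\OO$ and $\OO/p\OO=R_\infty$.
The units of $\OO$ are the elements whose residue is a unit, so $1+p\OO\subseteq\OO^\times$.
Moreover
$$B=A[1/p],\qquad\OO=\{x\in B\mid v(x)\geq0\},\qquad B^\times=\bigcup_{j\in\Z}p^j\OO^\times.$$
\end{corollary}
\begin{proof}
This is immediate from Lemma~\ref{lem:levels}{\bf(i)} and {\bf(iii)}.
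\end{proof}

When $R$ is not a field, we will have to compute modulo ideals which are larger than $p^J\OO$.
The next lemma ensures that no information is lost in this way.

\begin{lemma}\label{lem:separation}
Let $J\geq1$.
\begin{enumerate}
\item Let $b\in R_\infty$ and $x,y\in\OO$. If $x-y\in[b]\OO+p^J\OO$, then $x_i\equiv y_i\pmod{bR_\infty}$ for all $i<J$.
\item If $R$ is not a field, then $0$ is the only element of $R_\infty$ which is divisible by every nonzero element of $R_\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
For {\bf(i)}, note that the homomorphism $\Lambda\longrightarrow W_J(R_\infty/bR_\infty)$ kills both $[b]$ and $p^J$.
For {\bf(ii)}, suppose that $c\neq0$ is divisible by every nonzero element.
Then $c^2\mid c$, so $c$ is a unit, and hence so is every nonzero element.
\end{proof}

\section{Recovering the levels}\label{sec:recover}

We now describe the objects of the previous section in terms of the ring $A$.
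Let
$$I=A\cap p\Lambda,\qquad U=A\cap B^\times.$$
Thus $A/I=R$ and $B=U^{-1}A$.
In this section, divisibility always means divisibility in $A$.

\begin{lemma}\label{lem:I}
$I=\{x\in A\mid p\text{ divides }x^2\}$.
\end{lemma}
\begin{proof}
If $x\in I=pA_1$, then $x^2\in p\cdot pA_1\subseteq pA$.
Conversely, if $p\mid x^2$, then $v(x)>0$.
\end{proof}

\begin{lemma}\label{lem:U}
A nonzero element $u\in A$ lies in $U$ if and only if
\begin{equation}\label{eq:U}
u\mid dx\;\Longrightarrow\;u\mid x^2,\qquad\text{for all }d\in A\setminus I\text{ and all }x\in A.
\end{equation}
\end{lemma}
\begin{proof}
Let $j=v(u)$.
By Lemma~\ref{lem:levels}{\bf(i)} we have $u=p^j\eta$, with $\eta\in A_j$ and $v(\eta)=0$.
By Corollary~\ref{cor:O} and Lemma~\ref{lem:levels}{\bf(iii)}, $u\in U$ if and only if $\eta$ is a unit of $\OO$, or equivalently of $A_j$.

Suppose that $\eta$ is a unit, and that $u\mid dx$ with $d\notin I$.
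Then $v(x)\geq j$, so $x=p^j\xi$ with $\xi\in A_j$.
Hence $x^2/u=p^j\xi^2\eta^{-1}\in p^jA_j\subseteq A$.

Suppose that $\eta$ is not a unit.
Put $d=\eta^{p^j}$ and $x=p^{2j}$.
By Lemma~\ref{lem:levels}{\bf(iv)} we have $d\in A\setminus I$.
Moreover $dx/u=p^j\eta^{p^j-1}\in p^jA_j\subseteq A$.
On the other hand $x^2=p^{4j}$ is a unit of $B$ and $u$ is not, so $u\nmid x^2$.
\end{proof}

The first part of the next lemma is J.~Robinson's familiar definition of $\Z_p$ in $\mathbb{Q}_p$.
We fix a prime $\ell\neq p$.

\begin{lemma}\label{lem:An}
For all $n\in\N$ we have
\begin{enumerate}
\item $\OO=\{x\in B\mid 1+px^\ell\text{ is an $\ell$-th power in }B\}$, and
\item $A_n=\{x\in\OO\mid x\cdot(A\cap p^n\OO)\subseteq A\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $x\in A_n$, the binomial series for $(1+px^\ell)^{1/\ell}$ has coefficients in $\Z_p$, so it converges in $A_n$.
If $x\in B\setminus\OO$, then $v(1+px^\ell)=1+\ell v(x)$ is not divisible by $\ell$.
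This proves {\bf(i)}.

For {\bf(ii)}, recall that $A\cap p^n\OO=p^nA_n$.
So for $x\in\OO$ the stated condition says that $x\cdot p^nA_n\subseteq p^nA_n$.
Since $A_n$ is a ring, this holds if and only if $x\in A_n$.
\end{proof}

\section{Codes for finite sequences}\label{sec:codes}

\subsection{Imperfect fields}
The $i$-th digit of an element of $A_n$ involves at most $p^{n+i}$-th roots.
By placing deeper and deeper roots of a single element at successive places in the expansion, we can separate the terms of a sum from each other.
The earlier terms disappear modulo a level, and the later ones disappear modulo a power of $p$.

\begin{lemma}\label{lem:code_field}
Suppose that $R$ is an imperfect field.
Let $J\geq1$, let $N\in\N$, and let $c_0,\ldots,c_r\in A_N$.
Then there are $x,y\in\OO$ such that, for all $i\leq r$ and all $c\in A_N$,
$$
x-cy\in A_{N+iJ}+p^{(i+1)J}\OO\;\Longleftrightarrow\;c\equiv c_i\pmod{p^J\OO}.
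$$
\end{lemma}
\begin{proof}
Choose $\tau\in R$ which is not a $p$-th power, and write $\tau_m=\tau^{1/p^m}$.
Then $\tau_m\in R_m\setminus R_{m-1}$ for all $m\geq1$.
Put
$$
w_i=p^{iJ}\,[\tau_{N+(2i+1)J}],\qquad y=\sum_{i=0}^r w_i,\qquad x=\sum_{i=0}^r c_iw_i.
$$
By Lemma~\ref{lem:levels}{\bf(i)}, $w_i\in A_{N+(i+1)J}$.

Fix $i\leq r$ and $c\in A_N$, and let $M$ be the additive group $A_{N+iJ}+p^{(i+1)J}\OO$.
For $m<i$ we have $(c_m-c)w_m\in A_{N+iJ}$, and for $m>i$ we have $(c_m-c)w_m\in p^{(i+1)J}\OO$.
Therefore $x-cy\in M$ if and only if $(c_i-c)w_i\in M$.
This certainly holds if $v(c_i-c)\geq J$.

Suppose instead that $e=v(c_i-c)<J$.
Then $c_i-c=p^e\eta$, where $\eta\in A_{N+e}$ has a nonzero residue $b\in R_{N+e}$.
The digit of $(c_i-c)w_i$ in place $iJ+e$ is $b\,\tau_{N+(2i+1)J}$.
Since $iJ+e<(i+1)J$, the digit in this place of any element of $M$ lies in $R_{N+2iJ+e}$.
That field contains $b$ but does not contain $\tau_{N+2iJ+J}$.
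Hence $(c_i-c)w_i\notin M$.
\end{proof}

\subsection{Domains which are not fields}
Here we interpolate along the divisors of the elements $\beta-p^n$.
Some care is needed, because at first the element $p^n$ will be available to us only up to a unit.
In the next lemma, divisibility means divisibility in $\OO$.

\begin{lemma}\label{lem:code_domain}
Let $\beta\in\OO\setminus p\OO$, let $J\geq1$, and let $c_0,\ldots,c_r\in\OO$.
Then there are $x,y,D\in\OO$ with the following property.
For each $i\leq r$, the set of those $c\in\OO$ for which
\begin{equation}\label{eq:interp}
(\beta-u)\mid D\quad\text{and}\quad(\beta-u)\mid x-cy,\qquad\text{for some }u\in p^{(i+1)J}\OO^\times,
\end{equation}
contains $c_i$ and is contained in $c_i+\beta\OO+p^J\OO$.
\end{lemma}
\begin{proof}
Put $d_m=\beta-p^{(m+1)J}$ for $m\leq r$, and
$$
D=\prod_{m=0}^r d_m,\qquad D_i=\prod_{m\neq i}d_m,\qquad y=\sum_{i=0}^r D_i,\qquad x=\sum_{i=0}^r c_iD_i.
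$$
Since $d_i\mid D_m$ for $m\neq i$, the element $c=c_i$ satisfies \eqref{eq:interp} with $u=p^{(i+1)J}$.

Conversely, let $c$ and $u$ satisfy \eqref{eq:interp}, and put $d=\beta-u$.
As $p$ is prime in $\OO$ and does not divide $d$, it is not a zero divisor in $\OO/d\OO$.
For $m\neq i$ we have $d_m\equiv u-p^{(m+1)J}\pmod d$.
The right-hand side is a power of $p$ times a unit, because $1+p\OO\subseteq\OO^\times$.
Hence $D_i$ is not a zero divisor in $\OO/d\OO$.

Now $d$ divides $D=d_iD_i$, so $d\mid d_i$.
Consequently $x-cy\equiv(c_i-c)D_i\pmod d$, and so $d\mid c_i-c$.
Finally, $d\in\beta\OO+p^J\OO$.
\end{proof}

\part{The model theory}\label{part:2}

\section{Definability of the coordinates}\label{sec:coordinates}

We regard $A=W(R)$ as a structure in the language $\Lring=\{+,-,\cdot,0,1\}$.
In this section and the next, {\bf definable} means definable without parameters, by formulas which depend only on $p$.
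We allow definable quotients, so that we may speak of definable subsets of interpreted structures.

\begin{proposition}\label{prp:basic}
The following are definable in $A$:
\begin{enumerate}
\item the rings $R$, $B$ and $\OO$, with the natural maps $A\longrightarrow R$, $A\longrightarrow\OO\longrightarrow B$ and $R\longrightarrow\OO/p\OO$;
\item the ordered semigroup $(\N,+,<)$, with the valuation $v:\OO\setminus\{0\}\longrightarrow\N$;
\item the families $(p^n\OO)_{n\in\N}$, $(p^n\OO^\times)_{n\in\N}$ and $(A_n)_{n\in\N}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Lemmas~\ref{lem:I} and~\ref{lem:U} define $I$ and $U$, and hence $R=A/I$ and $B=U^{-1}A$.
Lemma~\ref{lem:An}{\bf(i)} defines $\OO$.
By Corollary~\ref{cor:O}, the ideals $u\OO$ with $u\in U$ are exactly the ideals $p^n\OO$ with $n\in\N$.
We interpret $\N$ as this set of ideals, with addition given by multiplication of ideals and the order by reverse inclusion.
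This yields $v$ and the first two families, and Lemma~\ref{lem:An}{\bf(ii)} yields the third.
\end{proof}

For the rest of this section, we assume that {\em $R$ is not a perfect field}.
Put
$$
\mathcal{B}=\begin{cases}\{0\}&\text{if $R$ is a field},\\ \OO\setminus p\OO&\text{otherwise},\end{cases}
\qquad\text{and}\qquad
\mathfrak{a}_{\beta,J}=\beta\OO+p^J\OO\quad(\beta\in\mathcal{B},\ J\geq1).
$$
The set $\mathcal{B}$ and this family of ideals are definable, since a sentence expresses whether $R$ is a field.
We have
\begin{equation}\label{eq:separated}
\bigcap_{\beta,J}\mathfrak{a}_{\beta,J}=\{0\}.
\end{equation}
This is clear if $R$ is a field.
Otherwise it follows from Lemma~\ref{lem:separation}, by taking $\beta=[b]$ for all nonzero $b\in R_\infty$.

\begin{lemma}\label{lem:gamma}
There is a definable relation $\gamma(z,\beta,J,e,c)$, where $z$ is a tuple of fixed length, $J,e\in\N$ and $\beta,c\in\OO$, with the following property.
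For all $\beta\in\mathcal{B}$, $J\geq1$ and $c_0,\ldots,c_r\in\OO$, there is a tuple $z$ such that, for every $i\leq r$,
$$
c_i\in\{c\in\OO\mid\gamma(z,\beta,J,iJ,c)\}\subseteq c_i+\mathfrak{a}_{\beta,J}.
$$
\end{lemma}
\begin{proof}
We let $z=(x,y,D,N)$, with $x,y,D\in\OO$ and $N\in\N$.
If $R$ is a field, $\gamma$ says that
$$c\in A_N\quad\text{and}\quad x-cy\in A_{N+e}+p^{e+J}\OO.$$
If $R$ is not a field, $\gamma$ says that there is $u\in p^{e+J}\OO^\times$ such that $\beta-u$ divides both $D$ and $x-cy$ in $\OO$.
This relation is definable by Proposition~\ref{prp:basic}; note that it uses only addition on $\N$.
In the first case we choose $N$ with $c_0,\ldots,c_r\in A_N$ and apply Lemma~\ref{lem:code_field}.
In the second case we apply Lemma~\ref{lem:code_domain}.
\end{proof}

\begin{proposition}\label{prp:mult}
Multiplication on $\N$ is definable in $A$.
\end{proposition}
\begin{proof}
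Consider the definable family of finite sets
$$\{i\leq r\mid\gamma(z,\beta,1,i,1)\},$$
with parameters $z$, $\beta$ and $r$.
Every finite set $X\subseteq\N$ occurs in this family.
Indeed, choose $r$ to be an upper bound for $X$, and choose $\beta\in\mathcal{B}$ to be a non-unit, so that $1\notin\mathfrak{a}_{\beta,1}$.
Then apply Lemma~\ref{lem:gamma} with $J=1$ to the characteristic function of $X$.
Thus we may quantify over finite subsets of $\N$.

The rest is classical (cf.~\cite{Rob49}).
A number $m\geq1$ divides $n$ if and only if there is a finite set $X$ containing $n$ such that every nonzero $i\in X$ satisfies $i\geq m$ and $i-m\in X$.
For $n\geq1$, the least common multiple of $n$ and $n+1$ is $n^2+n$.
Finally, $2mn=(m+n)^2-m^2-n^2$.
\end{proof}

We say that $z$ {\bf codes a sequence of length $r+1$ modulo $\mathfrak{a}_{\beta,J}$} if, for each $i\leq r$, the set of $c$ satisfying $\gamma(z,\beta,J,iJ,c)$ is non-empty and is contained in a single class modulo $\mathfrak{a}_{\beta,J}$.
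That class is then the $i$-th term of the sequence.
By Proposition~\ref{prp:mult} these notions are definable, and by Lemma~\ref{lem:gamma} every finite sequence in $\OO/\mathfrak{a}_{\beta,J}$ has a code.
Therefore we may quantify over finite sequences in $\OO/\mathfrak{a}_{\beta,J}$, uniformly in $\beta$ and $J$.

\begin{proposition}\label{prp:coordinates}
The following are definable in $A$:
\begin{enumerate}
\item the map $\OO\times\N\longrightarrow\OO$, $(c,n)\longmapsto c^n$;
\item the set $T=\{[a]\mid a\in R_\infty\}$;
\item the map $A\times\N\longrightarrow R$, $(x,n)\longmapsto x_n$.
\end{enumerate}
\end{proposition}
\begin{proof}
{\bf(i)}
By \eqref{eq:separated}, $c'=c^n$ if and only if, for all $\beta$ and $J$, there is a sequence $s_0,\ldots,s_n$ in $\OO/\mathfrak{a}_{\beta,J}$ with $s_0=1$, with $s_{i+1}=cs_i$ for $i<n$, and with $s_n$ equal to the class of $c'$.

{\bf(ii)}
The function $n\longmapsto p^n$ is definable in $(\N,+,\cdot)$, so $(c,n)\longmapsto c^{p^n}$ is definable by {\bf(i)}.
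We claim that $T$ is the set of elements of $\OO$ which are $p^n$-th powers in $\OO$ for every $n$.
Indeed, $[a]=[a^{1/p^n}]^{p^n}$.
Conversely, if $x$ has residue $a$ and is a $p^n$-th power, then $x\equiv[a]\pmod{p^{n+1}}$ by \eqref{eq:teich}.

{\bf(iii)}
For $x\in A$, $n\in\N$ and $t\in T$, consider the following condition.
\begin{quote}
$(*)$ For every $\beta\in\mathcal{B}$ there is a sequence $s_0,\ldots,s_{n+1}$ in $\OO/\mathfrak{a}_{\beta,n+1}$ such that $s_0=0$, each difference $s_{i+1}-s_i$ with $i<n$ is the class of an element of $p^iT$, the difference $s_{n+1}-s_n$ is the class of $p^nt$, and $s_{n+1}$ is the class of $x$.
\end{quote}
This condition is definable by {\bf(i)} and {\bf(ii)}.
Write $t=[a]$.
We claim that $(*)$ holds if and only if $a^{p^n}=x_n$.

If $a^{p^n}=x_n$, we may take the partial sums of the expansion \eqref{eq:digits}.
Conversely, assume $(*)$.
Then for each $\beta\in\mathcal{B}$ there are $b_0,\ldots,b_{n-1}\in R_\infty$ such that
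$$
x\equiv\sum_{i<n}p^i[b_i]+p^n[a]\pmod{\mathfrak{a}_{\beta,n+1}}.
$$
The $n$-th coordinate of the right-hand side is $a^{p^n}$.
If $R$ is a field, then $\beta=0$ and so $x_n=a^{p^n}$.
Otherwise we take $\beta=[b]$.
By Lemma~\ref{lem:separation}{\bf(i)}, $x_n-a^{p^n}$ is divisible by every nonzero $b\in R_\infty$, so it vanishes by Lemma~\ref{lem:separation}{\bf(ii)}.
This proves the claim.

Thus $x_n$ is the element of $R$ whose image in $\OO/p\OO$ is the residue of $t^{p^n}$, for the unique $t\in T$ which satisfies $(*)$.
\end{proof}

\section{Bi-interpretability}

Recall that two structures are {\bf bi-interpretable} if each is interpreted in the other, in such a way that each of the two composite interpretations is definably isomorphic to the identity.

\begin{theorem}\label{thm:main}
Let $R$ be an integral domain of characteristic $p$ which is not a perfect field.
Then $W(R)$ and $\Seq(R)$ are bi-interpretable, without parameters, and by formulas which depend only on $p$.
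Both interpretations identify $W(R)$ with $R^\N$ by means of the coordinates.
\end{theorem}
\begin{proof}
We interpret $\Seq(R)$ in $A=W(R)$ as follows.
The ring sort is $A/I$.
The number sort is the one given by Propositions~\ref{prp:basic} and~\ref{prp:mult}.
The sequence sort is $A$ itself, and evaluation is the map of Proposition~\ref{prp:coordinates}{\bf(iii)}.

We interpret $W(R)$ in $\Seq(R)$ on the sequence sort.
From $n$ one can compute a finite list of ring operations which produces the $n$-th coordinate of $x+y$ from $0$, $1$ and $x_0,\ldots,x_n,y_0,\ldots,y_n$.
Computable functions are definable in $(\N,+,\cdot)$, and the intermediate results of such a calculation form an initial segment of a sequence in $R$.
Hence the graph of Witt addition is definable in $\Seq(R)$.
The same argument applies to multiplication.

Starting from $A$, the composite interpretation returns the set $A$ with its own ring operations.
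Starting from $\Seq(R)$, it returns the original sequence sort, together with two quotients.
The new ring sort is identified with $R$ by $x\longmapsto x_0$.
The new number sort is a quotient of $U$, and it is identified with $\N$ by sending $u$ to $v(u)=\min\{i\mid u_i\neq0\}$.
Both identifications are definable in $\Seq(R)$.
\end{proof}

\begin{corollary}
If $R$ is not a perfect field, then the Teichm\"uller map $R\longrightarrow W(R)$, the Frobenius $(x_i)_i\longmapsto(x_i^p)_i$, and the Verschiebung $(x_0,x_1,\ldots)\longmapsto(0,x_0,x_1,\ldots)$ are definable in the ring $W(R)$.
\end{corollary}
\begin{proof}
All three are definable in $\Seq(R)$.
\end{proof}

\section{Theories and completeness}

We first check that the dividing line in Theorem~\ref{thm:main} is visible in the theory of $W(R)$.

\begin{lemma}\label{lem:perfect}
$R$ is a perfect field if and only if every non-unit of $W(R)$ is divisible by $p$.
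\end{lemma}
\begin{proof}
If $R$ is a perfect field, then $W(R)$ is a discrete valuation ring with uniformizer $p$.
Conversely, suppose that every non-unit is divisible by $p$, and recall that $px=(0,x_0^p,x_1^p,\ldots)$.
For $a\neq0$, the element $[a]$ is not divisible by $p$, so $a$ is a unit.
The element $(0,a,0,\ldots)$ is a non-unit, so $a$ is a $p$-th power.
\end{proof}

\begin{theorem}[Ax--Kochen/Ershov principles for Witt rings]\label{thm:AKE}
Let $R$ and $S$ be integral domains of characteristic $p$.
Then $W(R)\equiv W(S)$ if and only if one of the following holds:
\begin{enumerate}
\item $R$ and $S$ are perfect fields, and $R\equiv S$;
\item neither $R$ nor $S$ is a perfect field, and $\Seq(R)\equiv\Seq(S)$.
\end{enumerate}
If $R\subseteq S$, the same statement holds with $\preceq$ in place of $\equiv$ throughout.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:perfect} we may assume that both or neither of $R$ and $S$ are perfect fields.
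The first case is the classical one.
It is contained in \cite[Theorems 1.2 and 1.3]{AJ22}, which say that elementary equivalence and elementary embeddings of unramified henselian valued fields are determined by those of their residue fields and value groups.

In the second case, the interpretations of Theorem~\ref{thm:main} are given by the same formulas for $R$ and for $S$, and this proves the statement about $\equiv$.
If $R\subseteq S$, the identifications $x\longmapsto x_0$, $u\longmapsto v(u)$ and $x\longmapsto(x_i)_i$ commute with the inclusions $W(R)\subseteq W(S)$ and $\Seq(R)\subseteq\Seq(S)$.
So if either inclusion is elementary, it induces the other one, which is then elementary too.
\end{proof}

\begin{corollary}\label{cor:decidable}
Let $R$ be an integral domain of characteristic $p$.
If $R$ is not a perfect field, then $W(R)$ interprets full second-order arithmetic.
Hence $W(R)$ is decidable if and only if $R$ is a decidable perfect field.
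\end{corollary}
\begin{proof}
The subsets of $\N$ are exactly the supports of the sequences in $R$, so $\Seq(R)$ interprets second-order arithmetic.
For a perfect field $k$, the theory of $W(k)$ interprets that of $k$.
Conversely, by Theorem~\ref{thm:AKE} and the theorem of Ax--Kochen and Ershov behind it, the theory of $W(k)$ is axiomatized by the theory of $k$ together with the axioms for an unramified henselian valuation ring whose value group is a $\Z$-group.
\end{proof}

\begin{example}\label{ex:SCF}
Let $k$ be the separable closure of $\F_p(t)$, and let $l$ be the separable closure of $\F_p(s^{1/p^\infty},t)$.
Both fields are separably closed of imperfection degree $1$, so $k\equiv l$ by \cite{Ers67}.
Therefore $C[k]\equiv C[l]$ by \cite{AJ22}, and $W_n(k)\equiv W_n(l)$ for all $n$.
As in the proof of Theorem~\ref{thm:main}, the evaluation of polynomials over $\F_p$ is definable in sequence structures.
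So an $\Lseq$-sentence expresses the existence of two algebraically independent elements.
It follows that $W(k)\not\equiv W(l)$.
\end{example}

\begin{example}
Let $R$ be the valuation ring of the tilt $\mathbb{C}_p^\flat$, so that $W(R)=\Ainf$.
Let $S$ be the valuation ring of a spherical completion of $\mathbb{C}_p^\flat$.
Then $R\preceq S$, by model completeness of algebraically closed non-trivially valued fields.
An $\Lseq$-sentence says that every decreasing sequence of cosets of principal ideals has non-empty intersection.
It holds for $S$, and it fails for $R$ because $\mathbb{C}_p^\flat$ is not spherically complete.
Thus $W(R)\not\equiv W(S)$, and both rings are undecidable.
\end{example}

\section{Existential completeness}

For fields, none of this behaviour can be seen by existential sentences.

\begin{proposition}\label{prp:existential}
Let $k$ be a field of characteristic $p$, with strict Cohen ring $C[k]$.
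\begin{enumerate}
\item The fraction field of $W(k)$ is an unramified henselian valued field, with value group $\Z$ and residue field $k_\infty$.
\item $W(k)$ and $C[k]$ satisfy the same existential $\Lring$-sentences.
\end{enumerate}
\end{proposition}
\begin{proof}
By Corollary~\ref{cor:O}, $\OO$ is a discrete valuation ring with uniformizer $p$, residue field $k_\infty$, and fraction field $B=W(k)[1/p]$.
A polynomial over $\OO$ and a lift of a simple residual root are defined over some $A_n$.
By Lemma~\ref{lem:levels}{\bf(ii)} and {\bf(iii)}, Newton's iteration then converges in $A_n$.
So $\OO$ is henselian, which proves {\bf(i)}.

Each $k_n$ is isomorphic to $k$.
Hence $k_\infty$ is an increasing union of copies of $k$, and $\OO$ is an increasing union of copies of $W(k)$.
So $k_\infty$ has the same existential theory as $k$, and $\OO$ has the same existential theory as $W(k)$.
By the unramified case of \cite[Main Theorem]{ADJ24}, the existential theory of an unramified henselian valued field depends only on the existential theory of its residue field.
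Applying this to $\OO$ and $C[k]$ proves {\bf(ii)}.
\end{proof}

\begin{remark}
For the field $k$ of Example~\ref{ex:SCF}, the residue field of $W(k)$, all the truncations $W_n(k)$, the fraction field of $W(k)$, and the existential theory of $W(k)$ are decidable.
Nevertheless $W(k)$ interprets second-order arithmetic.
\end{remark}

\section{Elementary equivalence and isomorphism}\label{sec:iso}

Let $f:\N\longrightarrow R$ be a surjection.
The relations $f(i)=f(j)$, $f(i)+f(j)=f(m)$ and $f(i)f(j)=f(m)$ can be coded by a single subset of $\N$, which we call a {\bf presentation} of $R$.
A presentation determines $R$ up to isomorphism.
A single $\Lseq$-formula, the same for all $R$, says that the support of a given sequence is a presentation of $R$.

\begin{proposition}
Let $R$ be an integral domain of characteristic $p$ which is not a perfect field, and which has a computable presentation.
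Then there is an $\Lring$-sentence $\varphi$ such that, for every integral domain $S$ of characteristic $p$, we have $W(S)\models\varphi$ if and only if $S\cong R$.
\end{proposition}
\begin{proof}
A computable set is definable in $(\N,+,\cdot)$.
So an $\Lseq$-sentence says that the given computable set is a presentation of the ring.
We translate this sentence by Theorem~\ref{thm:main}, and take its conjunction with the sentence from Lemma~\ref{lem:perfect} which excludes perfect fields.
\end{proof}

This applies for example to $\F_p[t]$, to $\F_p(t)$, and to the separable closure of $\F_p(t)$.
For arbitrary countable domains, the answer depends on the axioms of set theory.
The next proof follows Ajtai's treatment of second-order equivalence of countable structures (\cite{Ajt79}); we have to check that his counterexample can be realized by imperfect fields.

\begin{theorem}\label{thm:ZFC}\leavevmode
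\begin{enumerate}
\item Assume $V=L$. Let $R$ and $S$ be integral domains of characteristic $p$, where $R$ is countable and is not a perfect field. If $W(R)\equiv W(S)$, then $R\cong S$.
\item After adding a Cohen real to any model of ZFC, there are non-isomorphic countable imperfect fields $k$ and $l$ of characteristic $p$ with $W(k)\equiv W(l)$.
\end{enumerate}
\end{theorem}
\begin{proof}
{\bf(i)}
By Theorem~\ref{thm:AKE}, $\Seq(R)\equiv\Seq(S)$.
In particular $S$ has a presentation.
Under $V=L$, the subsets of $\N$ have a well-ordering which is definable in second-order arithmetic (\cite[Chapter 25]{Jec03}).
So for each $n\in\N$, an $\Lseq$-sentence says that $n$ belongs to the least presentation of the ring.
Hence $R$ and $S$ have the same least presentation.

{\bf(ii)}
Let $P$ be the set of primes other than $p$.
For $G\subseteq P$, put
$$k_G=\F_p(t^{1/q}\mid q\in G).$$
This field is separable algebraic over $\F_p(t)$, so it is countable and imperfect.
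It is the fraction field of the group algebra $\F_p[\Gamma_G]$, where $\Gamma_G$ is the group of rational numbers whose denominator is a product of distinct primes from $G$.
For $q\in P\setminus G$ we have $\Gamma_{G\cup\{q\}}=\frac1q\Gamma_G$.
Therefore changing $G$ in finitely many places does not change the isomorphism type of $k_G$.

Now force with finite partial functions from $P$ to $\{0,1\}$, and regard generic objects as subsets of $P$.
Let $\psi$ be an $\Lseq$-sentence, and suppose that some condition forces the field attached to the generic set to satisfy $\psi$.
Any generic set $G$ can be changed in finitely many places to a generic set $G'$ which extends this condition.
Then $V[G']=V[G]$ and $k_{G'}\cong k_G$, so $\Seq(k_G)\models\psi$ in $V[G]$.
Thus the theory of $\Seq(k_G)$, computed in $V[G]$, does not depend on the generic set $G$.

Fix a generic set $G$.
Its complement $H=P\setminus G$ is also generic, and $V[H]=V[G]$.
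In this model we therefore have $\Seq(k_G)\equiv\Seq(k_H)$, and so $W(k_G)\equiv W(k_H)$ by Theorem~\ref{thm:AKE}.

It remains to show that $k_G\not\cong k_H$.
The set $G$ is infinite, and the transcendental element $t$ of $k_G$ is a $q$-th power for every $q\in G$.
Let $f\in k_H$ be transcendental over $\F_p$.
It lies in a rational subfield $F=\F_p(t^{1/m})$, and $k_H$ is a union of finite extensions of $F$ whose degrees are products of primes from $H$.
Suppose that $f$ is a $q$-th power in $k_H$, for some $q\in G$.
Taking norms, we see that $f^n$ is a $q$-th power in $F$ for some $n$ prime to $q$.
So $q$ divides the order of $f$ at every place of $F$.
Since $f$ has a zero, this holds for only finitely many $q$.
Hence no isomorphism can map $t$ to $f$.
\end{proof}

\section{Stable embeddedness}

In a Cohen ring, the residue field is stably embedded as a pure field, and the value group as a pure ordered group (\cite[Theorem 1.4]{AJ22}).
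Theorem~\ref{thm:main} tells us exactly what takes the place of this result for Witt rings.

\begin{corollary}
Let $R$ be an integral domain of characteristic $p$ which is not a perfect field.
\begin{enumerate}
\item A subset of $R^m\times\N^n$ is definable in $W(R)$ if and only if it is definable in $\Seq(R)$. This holds both with and without parameters.
\item Every subset of $\N$, and every countable subset of $R$, is definable in $W(R)$ with parameters.
\item The value semigroup $\N$ is not stably embedded in $W(R)$. If $R$ is countable, then neither is $R$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part {\bf(i)} follows from Theorem~\ref{thm:main}.
For {\bf(ii)}, a subset of $\N$ is the support of a sequence, and a non-empty countable subset of $R$ is the range of a sequence.
For {\bf(iii)}, note that $R$ is infinite, since finite domains are perfect fields.
By {\bf(ii)}, each of the countably infinite sets in question has uncountably many definable subsets.
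Only countably many of these can be defined with parameters from the set itself.
\end{proof}

\end{document}
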